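\documentclass{amsart}
\usepackage{amssymb}

\newcounter{counter}
\newtheorem{Lemma}[counter]{Lemma}
\newtheorem{Prop}[counter]{Proposition}
\newtheorem{Thm}[counter]{Theorem}
\newtheorem{Cor}[counter]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Supp}{\mathrm{Supp}\,}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Non-abelian group gradings on Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the universal groups of gradings on finite-dimensional Lie algebras over an arbitrary field. For each such group $U$, we construct a nilpotent Lie algebra whose $G$-gradings, for every group $G$, are classified up to isomorphism by the homomorphisms $U\to G$. These groups include the Steinberg groups $\St_n(R)$, $n\ge4$, of all finitely presented algebras $R$ over the field of two elements.

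It follows that a group grading on a Lie algebra need not be equivalent to an abelian group grading. In fact, there is a Lie algebra that has non-trivial gradings, but none by an amenable or a linear group. Moreover, no algorithm can decide whether a given finite-dimensional Lie algebra admits a non-trivial group grading.

Gradings with the same universal groups exist on direct powers of the Lie algebra of zero-trace upper triangular $3\times3$ matrices and, in the case of Steinberg groups and characteristic different from $2$, on semisimple Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

Gradings on Lie algebras are usually classified under the assumption that the grading group is abelian, since this allows one to work with the automorphism group (scheme). For the algebras studied most, the assumption is harmless. The support of any group grading on a simple Lie algebra generates an abelian subgroup \cite[Proposition 1.12]{EK2013}, and M.~Kochetov and F.~Yasumura proved the same for the zero-trace upper block-triangular matrices in characteristic $0$ \cite{KY2019}. The support is not commutative in general: consider an abelian Lie algebra. In that example, however, the homogeneous components can be relabeled by elements of an abelian group. This leads to a basic question: \emph{is every group grading on a Lie algebra equivalent to a grading by an abelian group?}

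J.~Patera and H.~Zassenhaus \cite{PZ1989} asserted that any grading of a Lie algebra by a set comes from an abelian semigroup. A.~Elduque \cite{E2006} gave a counterexample, but it does not come from any semigroup, so it says nothing about group gradings. The question above was studied in \cite{Y2023} and, as far as we know, has remained open.

In this paper, we show that the answer is negative, and that the gradings of a Lie algebra by arbitrary groups can be neither detected by its automorphisms nor determined by an algorithm. Call a finite presentation of a group \emph{commutative} if all its relations have the form $ab=ba=c$, where $a,b,c$ are generators. Our main result (Theorem \ref{th:main}) says that, for any field $\F$ and any group $U$ with a commutative presentation, there is a finite-dimensional Lie algebra $L$ over $\F$ with a natural bijection
\[
\Hom(U,G)\longleftrightarrow\{\text{isomorphism classes of $G$-gradings on $L$}\}
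\]
for all groups $G$, and that no other groups $U$ have this property. We then prove that the Steinberg groups of finitely presented algebras over the field of two elements have commutative presentations (Theorem \ref{th:Steinberg}). Together, these results yield the following, over any field:
\begin{enumerate}
\item[(a)] There is a Lie algebra that admits a non-trivial $G$-grading if and only if $G$ contains the alternating group $A_8$. All its automorphisms are unipotent.
\item[(b)] There is a Lie algebra that admits a non-trivial group grading, but none by an amenable, residually finite or linear group.
\item[(c)] It is undecidable whether a finite-dimensional Lie algebra, given by its multiplication table, admits a non-trivial group grading.
\end{enumerate}
In \cite{EK2023}, the classification of $G$-gradings on a finite-dimensional algebra over an algebraically closed field is reduced to the study of homomorphisms from certain universal groups to $G$. Our results describe how complicated this last step can be for Lie algebras.

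The closest earlier result concerns associative algebras: A.~Gordienko and O.~Schnabel \cite{GS2018} showed that every finitely presented group is the universal group of a grading on a matrix algebra. In a Lie algebra, only products of commuting degrees can be seen, so a different mechanism is needed. We borrow it from quantum information theory. The relations \eqref{eq:square} below are a form of the magic square of Mermin and Peres \cite{M1990,P1990}. The solution groups of Cleve, Liu and Slofstra \cite{CLS2017} have commutative presentations, and it was W.~Slofstra who used such configurations to encode non-commutative relations and to obtain embedding and undecidability theorems \cite{S2019,S2020}. Statement (a) is a counterpart of a theorem of van Dobben de Bruyn, Roberson and Schmidt \cite{DRS2023}, who used perfect solution groups to construct asymmetric graphs with quantum symmetry.

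Section \ref{prelim} fixes the terminology. In Section \ref{nilp_case}, we construct the Lie algebra attached to a commutative presentation and classify all of its gradings. Section \ref{Steinberg} deals with Steinberg groups, and statements (a)--(c) are deduced in Section \ref{noncommut} (Corollaries \ref{cor:A8}, \ref{cor:Leavitt} and \ref{cor:undecidable}). In Section \ref{ss_case}, we return to triangular matrices and to semisimple Lie algebras, and write down an $18$-dimensional counterexample to the question above.

\section{Preliminaries on group gradings}\label{prelim}

Throughout, $\F$ is an arbitrary field and Lie algebras are finite-dimensional over $\F$. The lower central series of $L$ is denoted by $L=L^1\supset L^2\supset\cdots$. Groups are written multiplicatively and are not assumed to be abelian.

A \emph{$G$-grading} on $L$ is a decomposition $\Gamma:L=\bigoplus_{g\in G}L_g$ with $[L_g,L_h]\subset L_{gh}$. Its \emph{support} is $\Supp\Gamma=\{g\in G\mid L_g\ne0\}$, and $\Gamma$ is \emph{trivial} if $L=L_1$. A subspace is \emph{graded} if it is spanned by homogeneous elements. Two $G$-gradings on $L$ are \emph{isomorphic} if an automorphism of $L$ carries each component of the first onto the component of the same degree of the second. Two gradings, possibly by different groups, are \emph{equivalent} if an automorphism carries the set of non-zero components of the first onto that of the second. A homomorphism $\alpha:G\to H$ induces an $H$-grading ${}^\alpha\Gamma$, in which the elements of $L_g$ have degree $\alpha(g)$.

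The \emph{universal group} $U(\Gamma)$ is generated by symbols $\bar g$, for $g\in\Supp\Gamma$, subject to the relations $\bar g\,\bar h=\overline{gh}$ whenever $[L_g,L_h]\ne0$. We can regard $\Gamma$ as a $U(\Gamma)$-grading, and then every group grading that is a coarsening of $\Gamma$ is induced by a homomorphism defined on $U(\Gamma)$ (see \cite[Chapter 1]{EK2013}). We say that $G$ is the universal group of $\Gamma$ if the canonical map $U(\Gamma)\to G$, $\bar g\mapsto g$, is an isomorphism.

Since $[L_g,L_h]=[L_h,L_g]$, the condition $[L_g,L_h]\ne0$ forces $gh=hg$. So the defining relations of $U(\Gamma)$ come in pairs, and they are of the following kind.

\begin{Def}
A \emph{commutative presentation} of a group consists of generators $g_1,\ldots,g_m$ and finitely many relations of the form
\begin{equation}\label{eq:comm}
g_ag_b=g_bg_a=g_c,
\end{equation}
where the indices $a,b,c$ need not be distinct. It is \emph{normalized} if $m\ge3$, $a<b$ in every relation, each generator occurs in some relation, and some generator represents the identity element.
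\end{Def}

\begin{Lemma}\label{normal}
Any commutative presentation can be effectively transformed into a normalized presentation of the same group.
\end{Lemma}

\begin{proof}
We may assume $m\ge1$, since we can add a generator $g$ with $gg=g$. Add generators $e,e'$ with the relations $ee'=e'e=e$ and $ee'=e'e=e'$, which say that $e=e'=1$. For each $a$, add a generator $g_a'$ with $g_ae=eg_a=g_a'$. Now replace each relation $g_ag_a=g_c$ by $g_ag_a'=g_a'g_a=g_c$. Finally, note that \eqref{eq:comm} is symmetric in $a$ and $b$.
\end{proof}

We will need to recognize graded subspaces without the help of automorphisms.

\begin{Def}
A subspace of $L$ is \emph{canonical} if it is invariant under $\mathrm{Aut}(L)$ and graded with respect to every group grading on $L$.
\end{Def}

For subspaces $A,B\subset L$, write $(B:A)=\{y\in L\mid[y,A]\subset B\}$. In particular, $(0:A)$ is the centralizer of $A$.

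\begin{Lemma}\label{operations}
If $A$ and $B$ are canonical, then so are $A+B$, $A\cap B$, $[A,B]$ and $(B:A)$. In particular, all $L^k$ are canonical.
\end{Lemma}

\begin{proof}
Only the fact that $(B:A)$ is graded needs an explanation. Let $y=\sum_gy_g\in(B:A)$, with $y_g\in L_g$, and let $v\in A$ be homogeneous of degree $h$. The elements $[y_g,v]$ lie in the distinct components $L_{gh}$ and their sum is in $B$, so each of them is in $B$. Hence $y_g\in(B:A)$ for all $g$.
\end{proof}

\section{Nilpotent case}\label{nilp_case}

For abelian groups, isomorphisms between gradings are usually obtained from conjugacy theorems in the automorphism group. The next lemma is a substitute that works for all groups. A similar computation, at the infinitesimal level, appears in \cite[\S 9]{HS2026}.

\begin{Lemma}\label{rigidity}
Let $L$ be a nilpotent Lie algebra such that $L^2$ is abelian. If two $G$-gradings on $L$ induce the same grading on $L/L^2$, then they are isomorphic.
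\end{Lemma}

\begin{proof}
Let the gradings be $L=\bigoplus_gL_g$ and $L=\bigoplus_gL'_g$, and let $\pi_g:L\to L_g$ be the projections associated to the first one. For either grading, the component of degree $g$ in $L^k/L^{k+1}$ is spanned by the images of the commutators $[\ldots[v_1,v_2],\ldots,v_k]$ of homogeneous elements whose degrees have product $g$. These images depend only on the classes $v_i+L^2$. Hence the two gradings agree on each $L^k/L^{k+1}$, and therefore
\begin{equation}\label{eq:congr}
\pi_g(v)\equiv v\pmod{L^{k+1}}\quad\text{for all }v\in L'_g\cap L^k.
\end{equation}
Thus $\pi_g:L'_g\to L_g$ respects the finite filtrations defined by the $L^k$ and is bijective on their factors, so it is bijective. Let $\psi:L\to L$ be the linear bijection whose restriction to each $L_g$ is the inverse of this map. For $v\in L_g$, we have $\psi(v)=v+\nu(v)$, where $\pi_g\nu(v)=0$ and, by \eqref{eq:congr}, $\nu(v)\in L^2$.

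Now let $v\in L_g$ and $w\in L_h$. Since $L^2$ is abelian,
\[
[\psi(v),\psi(w)]=[v,w]+[\nu(v),w]+[v,\nu(w)].
\]
The second term lies in $\bigoplus_{g'\ne g}L_{g'h}$ and the third in $\bigoplus_{h'\ne h}L_{gh'}$, so both are annihilated by $\pi_{gh}$. Hence $[\psi(v),\psi(w)]$ is an element of $L'_{gh}$ whose image under $\pi_{gh}$ is $[v,w]$. This means that it is equal to $\psi([v,w])$. So $\psi$ is an automorphism of $L$ with $\psi(L_g)=L'_g$ for all $g$.
\end{proof}

Let $U$ be a group given by a normalized presentation with generators $g_1,\ldots,g_m$. For $a<b$, let $C(a,b)$ be the set of all $c$ such that \eqref{eq:comm} is one of the relations. For $1\le s\le m$, put
\[
\lambda_s=\begin{cases}m+1+s&\text{if }s<m,\\ 2m+2&\text{if }s=m,\end{cases}
\qquad\qquad\mu_s=m+2-s.
\]
The sequence $\lambda_s$ is strictly increasing, the sequence $\mu_s$ is strictly decreasing, and all their terms are at least $2$.

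Let $N$ be the vector space with basis
\[
x_s,\quad z_s,\quad p_{s,i}\ (0<i<\lambda_s),\quad q_{s,i}\ (0<i<\mu_s),\qquad s=1,\ldots,m.
\]
It is convenient to write $p_{s,0}=q_{s,0}=x_s$ and $p_{s,\lambda_s}=q_{s,\mu_s}=z_s$. Define an alternating bracket on $N$ by
\[
[x_a,x_b]=-[x_b,x_a]=\sum_{c\in C(a,b)}z_c\qquad(a<b),
\]
all other brackets of basis elements being zero. Then $N$ is a Lie algebra, because $[[N,N],N]=0$. Let $P$ be the operator on $N$ that sends $p_{s,i}$ to $p_{s,i+1}$ for $0\le i<\lambda_s$ and annihilates the remaining basis elements. Let $Q$ be the operator that sends $q_{s,i}$ to $q_{s,i+1}$ for $0\le i<\mu_s$ and annihilates the remaining basis elements. Then
\begin{equation}\label{eq:PQ}
PN=\ker Q=\Span\{p_{s,i}\mid i\ge1\},\qquad QN=\ker P=\Span\{q_{s,i}\mid i\ge1\}.
\end{equation}
Both operators annihilate $[N,N]$ and take values in the center of $N$, so they are derivations. Also, $PQ=QP=0$. Hence we can form the semidirect product
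\[
L=N\rtimes(\F p\oplus\F q),
\]
where $[p,q]=0$, and $p$ and $q$ act on $N$ as $P$ and $Q$, respectively. Its structure constants are $0$ and $\pm1$.

The derived algebra $I:=L^2$ is equal to $PN+QN$, and $[I,N]=0$. In particular, $I$ is abelian. For $k\ge2$, we have $L^{k+1}=PL^k+QL^k$, so $L^k$ is spanned by the elements $p_{s,i}$ and $q_{s,i}$ with $i\ge k-1$, and $L$ is nilpotent. The images of $p,q,x_1,\ldots,x_m$ form a basis of $L/I$.

In view of the relations \eqref{eq:comm}, we obtain a $U$-grading $\Gamma$ on $L$ by setting
\[
\deg p=\deg q=1,\qquad\deg p_{s,i}=\deg q_{s,i}=g_s\quad\text{for all $s$ and $i$}.
\]
We are going to show that every group grading on $L$ is induced from $\Gamma$, up to isomorphism.

\begin{Lemma}\label{canonical}
The subspaces $N$, $\F p+I$, $\F q+I$, $\F x_s+I$ and $\F z_s$ $(1\le s\le m)$ are canonical. So are the kernels and images of all powers of $P$ and $Q$.
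\end{Lemma}

\begin{proof}
We use Lemma \ref{operations} repeatedly. The ideal $L^{2m+2}$ is spanned by $p_{m,2m+1}$ and $z_m$, and its centralizer is $\F q+N$. Next,
\[
[\F q+N,I]=QI=\Span\{q_{s,i}\mid i\ge2\},
\]
and the centralizer of this subspace is $\F p+N$, since $\mu_1\ge4$. Hence $\F p+N$, $\F q+N$ and their intersection $N$ are canonical, and so are $PN=[\F p+N,N]$ and $QN=[\F q+N,N]$.

The canonical subspace $Y=(\F p+N)\cap(PN:L)$ contains $p$. Let $y=\xi p+\sum_s\xi_sx_s+v\in Y$, where $v\in I$. Then $[q,y]=\sum_s\xi_sq_{s,1}+Qv$ lies in $PN$. But $q_{s,1}\ne z_s$, so this basis element occurs neither in $Qv$ nor in any element of $PN$. Hence all $\xi_s$ are zero, and $\F p+I=Y+I$ is canonical. The same argument, with $p$ and $q$ interchanged, applies to $\F q+I$.

Since $[I,N]=0$, every element of the coset $p+I$ acts on $N$ as $P$. Given any $G$-grading on $L$, this coset contains a homogeneous element, say, of degree $h$. So $P$ maps $N_g$ to $N_{hg}$ for all $g\in G$, and the kernels and images of its powers are graded. They are also invariant under $\mathrm{Aut}(L)$, because conjugation by an automorphism multiplies $P$ by a non-zero scalar. The same holds for $Q$.

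If $y=\sum_s\xi_sx_s+v$ with $v\in I$, and $1\le k\le\lambda_s$, then the coefficient of $p_{s,k}$ in $P^ky$ is $\xi_s$. It follows that
\[
\ker P^{\lambda_s+1}+I=\Span\{x_r\mid r\le s\}+I.
\]
Similarly, $\ker Q^{\mu_s+1}+I=\Span\{x_r\mid r\ge s\}+I$. The intersection of these two subspaces is $\F x_s+I$. Finally, $P^{\lambda_s}N\cap Q^{\mu_s}N$ is spanned by those $z_r$ for which $\lambda_r\ge\lambda_s$ and $\mu_r\ge\mu_s$, so it is equal to $\F z_s$.
\end{proof}

Now consider an arbitrary $G$-grading on $L$. By Lemma \ref{canonical}, the elements $p+I$, $q+I$ and $x_s+I$ of $L/I$ are homogeneous. Denote their degrees by $h$, $k$ and $d_s$, respectively.

\begin{Lemma}\label{degrees}
We have $h=k=1$, and $d_ad_b=d_bd_a=d_c$ whenever $c\in C(a,b)$.
\end{Lemma}

\begin{proof}
The graded subspace $\ker P^{\lambda_s+1}\cap(\F x_s+I)$ contains $x_s$, so it contains a homogeneous element $y\in x_s+I$, necessarily of degree $d_s$. The element $P^{\lambda_s}y$ is homogeneous of degree $h^{\lambda_s}d_s$. It belongs to $\ker P\cap PN$, which is spanned by $z_1,\ldots,z_m$ according to \eqref{eq:PQ}, and the coefficient of $z_s$ in it is $1$. Since $z_1,\ldots,z_m$ are homogeneous and linearly independent, we conclude that $\deg z_s=h^{\lambda_s}d_s$. In the same way, $\deg z_s=k^{\mu_s}d_s$. Therefore,
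\[
h^{\lambda_s}=k^{\mu_s}\quad\text{for all }s.
\]
Comparing these equations for $s=1$ and $s=2$, we get $h=k^{-1}$. Comparing them for $s=m-1$ and $s=m$, we get $h^2=k^{-1}$. Hence $h=k=1$, and $\deg z_s=d_s$ for all $s$.

Pick homogeneous elements $x_a'\in x_a+I$ and $x_b'\in x_b+I$. Then
\[
[x_a',x_b']=-[x_b',x_a']=\sum_{c\in C(a,b)}z_c
\]
lies in both $L_{d_ad_b}$ and $L_{d_bd_a}$. So $d_ad_b=d_bd_a=\deg z_c=d_c$ for every $c\in C(a,b)$.
\end{proof}

This brings us to the main result.

\begin{Thm}\label{th:main}
Let $\F$ be any field. The following conditions on a group $U$ are equivalent:
\begin{enumerate}
\item[(i)] $U$ is the universal group of a grading on a finite-dimensional Lie algebra over $\F$;
\item[(ii)] $U$ has a commutative presentation;
\item[(iii)] there is a finite-dimensional Lie algebra $L$ over $\F$ with a $U$-grading $\Gamma$ such that, for every group $G$, the assignment $\alpha\mapsto{}^\alpha\Gamma$ gives a bijection from $\Hom(U,G)$ onto the set of isomorphism classes of $G$-gradings on $L$.
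\end{enumerate}
In (iii), $L$ can be chosen nilpotent and metabelian, with structure constants $0,\pm1$ that do not depend on $\F$ and can be computed from the presentation.
\end{Thm}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) was observed in Section \ref{prelim}.

Assume (ii), normalize the presentation by Lemma \ref{normal}, and let $L$ and $\Gamma$ be as above. Given a $G$-grading on $L$, Lemma \ref{degrees} provides a homomorphism $\alpha:U\to G$ with $\alpha(g_s)=d_s$ and shows that this grading agrees with ${}^\alpha\Gamma$ on $L/L^2$. By Lemma \ref{rigidity}, the two gradings are isomorphic. Next, if ${}^\alpha\Gamma$ and ${}^\beta\Gamma$ are isomorphic, then $\alpha(g_s)=\beta(g_s)$ for all $s$, because every automorphism of $L$ preserves the line $\F z_s$. Hence $\alpha=\beta$. This proves (iii) and the last assertion.

Assume (iii). Let $\tilde\Gamma$ be $\Gamma$ regarded as a $U(\Gamma)$-grading, and let $\rho:U(\Gamma)\to U$ be the canonical map. Then $\tilde\Gamma$ is isomorphic to ${}^\alpha\Gamma$ for some $\alpha:U\to U(\Gamma)$. Hence $\Gamma={}^\rho\tilde\Gamma$ is isomorphic to ${}^{\rho\alpha}\Gamma$, so $\rho\alpha=\mathrm{id}$. The image of $\alpha$ contains $\Supp\tilde\Gamma$, which generates $U(\Gamma)$. So $\alpha$ and $\rho$ are isomorphisms, and (i) holds.
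\end{proof}

We will write $L(U)$ for the algebra constructed above, although it depends on the presentation. By Theorem \ref{th:main}, \emph{$L(U)$ admits a non-trivial $G$-grading if and only if there is a non-trivial homomorphism $U\to G$}. Since $p$ has degree $1$, every such grading has at least two non-zero components.

\section{Steinberg groups}\label{Steinberg}

Denote by $\F_2$ the field of two elements; it has no relation to the ground field $\F$. Fix $n\ge4$. For a unital associative ring $R$, the \emph{Steinberg group} $\St_n(R)$ is generated by symbols $x_{ij}(r)$, where $1\le i\ne j\le n$ and $r\in R$, subject to the relations
\begin{align}
x_{ij}(r)x_{ij}(s)&=x_{ij}(r+s),\tag{S1}\\
x_{ij}(r)x_{kl}(s)&=x_{kl}(s)x_{ij}(r)&&\text{if $j\ne k$ and $i\ne l$},\tag{S2}\\
x_{ij}(r)x_{jk}(s)&=x_{ik}(rs)x_{jk}(s)x_{ij}(r)&&\text{if $i\ne k$}.\tag{S3}
\end{align}
There is a homomorphism $\St_n(R)\to\mathrm{GL}_n(R)$ that sends $x_{ij}(r)$ to $1+rE_{ij}$, so $\St_n(R)$ is trivial if and only if $R=0$. It follows from (S1) and (S3) that, for any normal subgroup $K$ of $\St_n(R)$, the set
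\begin{equation}\label{eq:ideal}
\mathfrak{a}(K)=\{r\in R\mid x_{ij}(r)\in K\text{ for all }i\ne j\}
\end{equation}
is a two-sided ideal of $R$. Consequently, if $\mathfrak{a}$ is the ideal generated by $f_1,\ldots,f_t$, then $\St_n(R/\mathfrak{a})$ is the quotient of $\St_n(R)$ by the normal closure of the elements $x_{ij}(f_1),\ldots,x_{ij}(f_t)$, for all $i\ne j$.

We will need the following result of S.~Krsti\'c and J.~McCool.

\begin{Thm}[{\cite[Theorem 3]{KM1999}}]\label{th:KM}
If $R$ is a finitely presented ring and $n\ge4$, then the group $\St_n(R)$ is finitely presented.\qed
\end{Thm}

Let $\Phi=\F_2\langle y_1,\ldots,y_v\rangle$ be the free unital algebra on $v$ generators, and let $E_0=\{0,1,y_1,\ldots,y_v\}$. Call a finite subset $E\subset\Phi$ \emph{constructible} if it can be obtained from $E_0$ by successively adjoining sums or products of two elements already present. Every finite subset of $\Phi$ is contained in a constructible one, which can be found effectively. Let $S(E)$ be the group generated by the symbols $x_{ij}(r)$, $r\in E$, subject to those relations (S1)--(S3) that involve only these symbols.

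\begin{Lemma}\label{truncation}
There is a finite subset $E_1\subset\Phi$ such that, for every constructible $E\supset E_1$, the natural map $S(E)\to\St_n(\Phi)$ is an isomorphism.
\end{Lemma}

\begin{proof}
By (S1) and (S3), the finite set $X=\{x_{ij}(r)\mid r\in E_0\}$ generates $\St_n(\Phi)$, as well as $S(E)$ for every constructible $E$. By Theorem \ref{th:KM}, the group $\St_n(\Phi)$ is defined on the generators $X$ by finitely many relations. These are consequences of finitely many relations (S1)--(S3), and we take $E_1$ to be the set of all arguments that occur in the latter.
\end{proof}

The relations (S1) and (S2) are essentially commutative, but (S3) is not. The point is that, in characteristic $2$, it can be replaced by commutative relations.

\begin{Lemma}\label{square}
Let $R$ be an $\F_2$-algebra, let $r,s\in R$, and let $i,j,k,l$ be distinct indices. Put
\begin{equation}\label{eq:abcd}
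a=x_{il}(r),\quad b=x_{ij}(r),\quad c=x_{jk}(s),\quad d=x_{lk}(s),\quad z=x_{ik}(rs).
\end{equation}
Then the pairs $(a,b)$, $(c,d)$, $(a,c)$, $(b,d)$ and $(a,z)$ commute by {\rm(S2)}, and the elements $e=abcd$ and $e'=acbd$ of $\St_n(R)$ satisfy
\begin{equation}\label{eq:square}
(ab)(cd)=(cd)(ab)=e,\qquad(ac)(bd)=(bd)(ac)=e',\qquad ze'=e'z=e.
\end{equation}
Conversely, in any group, the relations \eqref{eq:square} and $az=za$ imply $bc=zcb$.
\end{Lemma}

\begin{proof}
The first claim is immediate, and (S2) also shows that $z$ commutes with $b$, $c$ and $d$. By (S3), we have $bc=zcb$ and $ad=zda$, and by (S1), $z^2=x_{ik}(2rs)=1$. Hence $e=ze'=e'z$, and
\[
cdab=z^{-1}cadb=z^{-1}e'=e,\qquad bdac=z^{-1}badc=z^{-1}e=e'.
\]
For the converse, $abcd=zacbd=azcbd$ gives $bc=zcb$.
\end{proof}

\begin{Thm}\label{th:Steinberg}
Let $R=\Phi/(f_1,\ldots,f_t)$ be a finitely presented $\F_2$-algebra and let $n\ge4$. Then $\St_n(R)$ has a commutative presentation. For fixed $n$ and $v$, such a presentation can be computed from $f_1,\ldots,f_t$.
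\end{Thm}

\begin{proof}
The set $E_1$ of Lemma \ref{truncation} depends only on $n$ and $v$. Choose a constructible set $E$ that contains $E_1$ and $f_1,\ldots,f_t$. Let $U$ be the group generated by the symbols $x_{ij}(r)$, $r\in E$, and the auxiliary symbols introduced below, subject to the following relations:
\begin{enumerate}
\item[(P1)] $x_{ij}(r)x_{ij}(s)=x_{ij}(s)x_{ij}(r)=x_{ij}(r+s)$ whenever $r,s,r+s\in E$.
\item[(P2)] $ab=ba=w_{a,b}$ for each pair $a=x_{ij}(r)$, $b=x_{kl}(s)$ with $j\ne k$, $i\ne l$ and $r,s\in E$. Here $w_{a,b}$ is a new symbol.
\item[(P3)] For all distinct $i,j,k,l$ and all $r,s\in E$ with $rs\in E$, in the notation of \eqref{eq:abcd},
\[
\qquad w_{a,b}w_{c,d}=w_{c,d}w_{a,b}=e,\quad w_{a,c}w_{b,d}=w_{b,d}w_{a,c}=e',\quad ze'=e'z=e,
\]
where $e$ and $e'$ are new symbols depending on $i,j,k,l,r,s$.
\item[(P4)] $x_{ij}(f)x_{ij}(f)=x_{ij}(f)$ for $f\in\{f_1,\ldots,f_t\}$.
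\end{enumerate}
This presentation is commutative, and $U$ is generated by the elements $x_{ij}(r)$. These elements satisfy the defining relations of $S(E)$: this is clear for (S1) and (S2), and for (S3) it follows from the last part of Lemma \ref{square}, since $n\ge4$. By (P4), the elements $x_{ij}(f_1),\ldots,x_{ij}(f_t)$ are trivial in $U$. In view of Lemma \ref{truncation}, we obtain a surjective homomorphism $\St_n(R)\to U$.

On the other hand, Lemma \ref{square} shows that (P1)--(P4) hold in $\St_n(R)$ if the auxiliary symbols are interpreted as the corresponding products. This gives a homomorphism $U\to\St_n(R)$, and the composition $\St_n(R)\to U\to\St_n(R)$ is the identity map. Therefore, $U\simeq\St_n(R)$.
\end{proof}

\section{Non-commutativity of the grading group}\label{noncommut}

We now combine Theorems \ref{th:main} and \ref{th:Steinberg}. In all statements of this section, the ground field $\F$ is arbitrary.

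\begin{Cor}\label{cor:A8}
There is a finite-dimensional Lie algebra $L$ that admits a non-trivial $G$-grading if and only if $G$ has a subgroup isomorphic to $A_8$. None of its non-trivial gradings is equivalent to a grading by an abelian, or even solvable, group. All automorphisms of $L$ are unipotent.
\end{Cor}

\begin{proof}
By a theorem of Steinberg \cite[\S 6]{St1968}, $\St_4(\F_2)\simeq\mathrm{SL}_4(\F_2)$, and the latter is isomorphic to the simple group $A_8$. So the first two claims hold for $L=L(\St_4(\F_2))$. They remain valid over the algebraic closure $\overline{\F}$, because the construction of $L$ does not depend on the field. The generalized eigenspaces of any automorphism form a grading on $L\otimes\overline{\F}$ by the abelian group $\overline{\F}^\times$. This grading must be trivial, so the automorphism is unipotent.
\end{proof}

\begin{Cor}\label{cor:Leavitt}
There is a finite-dimensional Lie algebra that admits a non-trivial group grading, but no non-trivial grading by a group that is residually finite, linear (over any field) or amenable.
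\end{Cor}

\begin{proof}
Let $R$ be the Leavitt algebra over $\F_2$, that is, the algebra with generators $a_1,a_2,b_1,b_2$ and relations
\[
b_ia_j=\delta_{ij},\qquad a_1b_1+a_2b_2=1.
\]
It is non-zero, since it acts on any vector space $V$ with $V\simeq V\oplus V$. Any quotient $\bar R$ of $R$ satisfies $\bar R\simeq\bar R\oplus\bar R$ as a right module over itself, so $R$ has no non-zero finite quotients. Let $U=\St_4(R)$. Then $U\ne1$, so $L(U)$ has a non-trivial grading.

If $K$ is a normal subgroup of finite index in $U$, then the ideal $\mathfrak{a}(K)$ defined by \eqref{eq:ideal} has finite index in $R$, being the intersection of the kernels of finitely many homomorphisms $(R,+)\to U/K$. Hence $\mathfrak{a}(K)=R$ and $K=U$. Thus every homomorphism from $U$ to a residually finite group is trivial. The same is true for linear groups, since finitely generated linear groups are residually finite by Malcev's theorem. Finally, M.~Ershov and A.~Jaikin-Zapirain \cite{EJ2010} proved that $\St_n(R)$ has Kazhdan's property (T) for any finitely generated ring $R$ and any $n\ge3$. A discrete amenable group with property (T) is finite \cite[Chapter 1]{BHV2008}, so the image of $U$ in any amenable group is finite, and hence trivial.
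\end{proof}

\begin{Cor}\label{cor:undecidable}
There is no algorithm that, given the multiplication table of a finite-dimensional Lie algebra over $\F$, decides whether this algebra admits a non-trivial group grading. This remains true if we restrict to nilpotent metabelian Lie algebras with structure constants $0,\pm1$.
\end{Cor}

\begin{proof}
By the Novikov--Boone theorem, there is a finitely presented group $H$ with unsolvable word problem. Its group algebra $\F_2H$ is finitely presented. For a word $w$ in the generators of $H$, let $R_w$ be the algebra obtained from $\F_2H$ by adjoining two generators $a,b$ and the single relation
\[
a(w-1)b=1.
\]
If $w=1$ in $H$, then $R_w=0$. Suppose $w\ne1$, and let $V$ be the direct sum of countably many copies of the regular module $\F_2H$. Then $V$ has countable dimension and $w-1$ has infinite rank on $V$. So there is a linear map $b:V\to V$ such that $(w-1)b$ is injective. Taking for $a$ a left inverse of $(w-1)b$, we make $V$ a non-zero $R_w$-module, so $R_w\ne0$.

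The number of generators of $R_w$ does not depend on $w$. By Theorems \ref{th:Steinberg} and \ref{th:main}, the multiplication table of $L(\St_4(R_w))$ can therefore be computed from $w$. This Lie algebra has a non-trivial group grading if and only if $\St_4(R_w)\ne1$, that is, if and only if $w\ne1$ in $H$.
\end{proof}

\begin{remark}
For abelian groups and $\F=\mathbb{C}$, the corresponding problem is decidable (for rational structure constants). Indeed, a non-trivial abelian group grading exists if and only if there is a non-unipotent automorphism, and this is a first-order statement about $\mathbb{C}$.
\end{remark}

Slofstra's embedding theorem provides another large supply of groups to which Theorem \ref{th:main} applies.

\begin{Cor}\label{cor:embedding}
Every finitely presented group is a subgroup of a group $U$ that satisfies the conditions of Theorem \ref{th:main}.
\end{Cor}

\begin{proof}
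By \cite[Theorem 3.1]{S2020}, every finitely presented group embeds in the solution group of a finite linear system over $\F_2$. Such a group is generated by the variables of the system and a central element $J$, all with square $1$. The remaining relations say that the variables in each equation commute and have product $1$ or $J$. We get a commutative presentation by introducing generators for the identity element, for the products of the pairs that are required to commute, and for the partial products in each equation.
\end{proof}

\section{Triangular and semisimple cases}\label{ss_case}

If we ask only for one grading with a prescribed universal group, rather than for control over all gradings, then very familiar algebras suffice. Let $B$ be the Lie algebra of zero-trace upper triangular $3\times3$ matrices. In characteristic $0$, the support of any group grading on $B$ or on $\mathfrak{sl}_2$ is commutative \cite{KY2019}. For direct powers of these algebras, the situation is entirely different.

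\begin{Prop}\label{pr:Borel}
Every group $U$ with a commutative presentation is the universal group of a grading on a direct product of finitely many copies of $B$.
\end{Prop}

\begin{proof}
Take a normalized presentation. For each relation \eqref{eq:comm}, take a copy of $B$ and give degree $1$ to the diagonal matrices and degrees $g_a,g_b,g_c$ to $E_{12},E_{23},E_{13}$, respectively. This defines a $U$-grading $\Gamma$ on the direct product of the copies, and $\Supp\Gamma$ consists of the elements represented by the generators. Since $[E_{12},E_{23}]\ne0$, the symbols $\bar g_s$ satisfy \eqref{eq:comm} in $U(\Gamma)$. So we have a surjective homomorphism $U\to U(\Gamma)$, and its composition with the canonical map $U(\Gamma)\to U$ is the identity.
\end{proof}

From now on, assume $\mathrm{char}\,\F\ne2$. Given a Klein four-group $V$, we obtain a $V$-grading on $\mathfrak{sl}_2$, the \emph{Pauli grading}, by assigning the three non-identity elements of $V$ to $E_{11}-E_{22}$, $E_{12}+E_{21}$ and $E_{12}-E_{21}$. The bracket of any two of these matrices is a non-zero multiple of the third. Hence any finite family $\mathcal{V}$ of Klein four-subgroups of a group $G$ defines a $G$-grading $\Gamma_{\mathcal{V}}$ on the direct product of $|\mathcal{V}|$ copies of $\mathfrak{sl}_2$. For each $V\in\mathcal{V}$, the relations of $U(\Gamma_{\mathcal{V}})$ include $\bar g\,\bar h=\overline{gh}$ for all distinct $g,h\in V\setminus\{1\}$. These imply $\bar g^2=1$ for all $g$ in the support.

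\begin{Thm}\label{th:semisimple}
Assume $\mathrm{char}\,\F\ne2$. Let $R$ be a non-zero finitely presented $\F_2$-algebra and let $n\ge4$. Then $\St_n(R)$ is the universal group of a grading on a direct product of finitely many copies of $\mathfrak{sl}_2$. In particular, there is a group grading with more than one component on such a product for which every coarsening by a residually finite, linear or amenable group is trivial.
\end{Thm}

\begin{proof}
Consider the presentation (P1)--(P4) of $U=\St_n(R)$. Each $x_{ij}(r)$ has square $1$, and each auxiliary generator is the product of two commuting generators introduced before it. So all generators have square $1$. Let $S$ be the set of non-identity elements of $U$ represented by generators, and let $\mathcal{V}$ be the set of all Klein four-subgroups of $U$ contained in $S\cup\{1\}$.

We claim that every $g\in S$ lies in a member of $\mathcal{V}$. If $g=x_{ij}(r)$, pick $l\notin\{i,j\}$. Looking at the images in $\mathrm{GL}_n(R)$, we see that $x_{il}(1)$ is different from $1$ and $g$. By (P2), the subgroup generated by $g$ and $x_{il}(1)$ belongs to $\mathcal{V}$. If $g=g'g''$ is an auxiliary generator, then either $\{1,g',g'',g\}\in\mathcal{V}$, or one of $g',g''$ is trivial and $g$ is represented by an earlier generator. The claim follows by induction. Thus $\Supp\Gamma_{\mathcal{V}}=S$.

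Send each generator of $U$ to the symbol $\bar g\in U(\Gamma_{\mathcal{V}})$ if it represents $g\in S$, and to $1$ if it represents the identity. We check that each relation $g_ag_b=g_bg_a=g_c$ is preserved. If none of $g_a,g_b,g_c$ is trivial in $U$, then these elements generate a member of $\mathcal{V}$, and the relation holds in $U(\Gamma_{\mathcal{V}})$ by definition. If one of them is trivial, then the other two are equal in $U$, and the relation holds because all symbols $\bar g$ have square $1$. We obtain a surjective homomorphism $U\to U(\Gamma_{\mathcal{V}})$ whose composition with the canonical map is the identity of $U$. So $U$ is the universal group of $\Gamma_{\mathcal{V}}$.

For the last assertion, take the algebra $R$ from the proof of Corollary \ref{cor:Leavitt}.
\end{proof}

We conclude with a counterexample to the question in the Introduction that can be checked by hand. Let $G\subset\mathrm{SL}_4(\F_2)$ be the group of order $32$ generated by
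\[
a=1+E_{13},\quad b=1+E_{12},\quad c=1+E_{24},\quad d=1+E_{34}.
\]
By Lemma \ref{square}, the six subgroups
\[
\langle a,b\rangle,\quad\langle c,d\rangle,\quad\langle ab,cd\rangle,\quad\langle a,c\rangle,\quad\langle b,d\rangle,\quad\langle ac,bd\rangle
\]
are Klein four-groups, so they define a $G$-grading on the product $L$ of six copies of $\mathfrak{sl}_2$. Its support contains $e=abcd$ and $e'=acbd$, which are distinct because $e=(1+E_{14})e'$. We have
\[
0\ne[L_a,L_b]\subset L_{ab},\qquad0\ne[L_c,L_d]\subset L_{cd},\qquad0\ne[L_{ab},L_{cd}]\subset L_e,
\]
and similarly for $e'$, with $b$ and $c$ interchanged. If the components were relabeled by elements of an abelian group, then $L_e$ and $L_{e'}$ would both receive the product of the degrees of $L_a$, $L_b$, $L_c$ and $L_d$. Hence this grading on the $18$-dimensional semisimple Lie algebra $L$ is not equivalent to any abelian group grading.

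\end{document}
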